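# Exact range of the standard deviation of an observable on a superposition of states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which values the standard deviation (SD) of an observable can take on a superposition of $N$ states, given the weights, means and SDs of the components and the norm of the superposition. The resulting upper and lower bounds are optimal for every $N$. For a prescribed finite-dimensional observable, every value between them is attained. We solve the two-component case explicitly and give closed-form bounds for all $N$. For components with separated means we find bounds that are independent of $N$ and have sharp leading constants. Optimal bounds on coherence and incompatibility follow.

**Keywords:** standard deviation; quantum superposition; quantum coherence; incompatibility; moment problem

## 1. Introduction

Because of interference, the properties of a superposition are not averages of the properties of its components. The components do constrain them, however. Linden, Popescu and Smolin [1] made this precise for entanglement, and tighter bounds and other entanglement measures were studied afterwards [2,3]. There are similar estimates for coherence with respect to a basis [4] or a general measurement [5].

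For the outcomes of a measurement, the basic measure of spread is the standard deviation (SD). Yu, Shao and Li [6] proposed bounds on the SD of a superposition in terms of the means and SDs of its components, and applied them to coherence and incompatibility. They estimate the interference terms of the first and second moments separately, one pair of components at a time. This leaves a wide gap, and we show below that their theorem also needs a correction. The closest sharp results known to us concern only the overlap of two states. Fleming [7] bounded it by the two means and SDs, Grübl and Ostermann [8] found the cases of equality, and Nishiyama [9] proved the counterpart for probability distributions. To our knowledge the following question has not been answered. *Exactly which SDs of a superposition are compatible with the statistics of its components?* For a grating, this asks how wide or narrow the pattern can be when the centre and width produced by each slit alone are known.

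In this paper we answer the question for any number of components. Section 2 contains the optimal bounds (Theorem 1), their explicit form for two components (Theorem 2), and closed-form bounds for many components (Theorems 3 and 4). Section 3 treats coherence and Section 4 treats incompatibility. Section 5 concludes.

## 2. Bounds on the standard deviation

Let $A$ be self-adjoint and let $\psi_1,\dots,\psi_N$, $N\ge2$, be unit vectors in its domain. Consider

$$\psi=\sum_{i=1}^N\alpha_i\psi_i\ne0,\qquad a_i=|\alpha_i|>0,\qquad \sum_i a_i^2=1 .$$

Write $m_i$ and $s_i$ for the mean and SD of $A$ on $\psi_i$. Put $M_i=m_i^2+s_i^2$, $n=\|\psi\|$ and $\tilde\psi=\psi/n$. We call $(a_i,m_i,s_i,n)$ the *data*. These are exactly the quantities used in Ref. [6]. With $h=\langle\psi|A\psi\rangle$ and $k=\|A\psi\|^2$, the quantity to be bounded is

$$V=n^2\Delta_{\tilde\psi}^2A=k-\frac{h^2}{n^2}=\min_{c\in\mathbb R}\|(A-c)\psi\|^2. \tag{1}$$

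Theorem 1 of Ref. [6] has to be repaired before it can serve as a benchmark. If $A$ is the identity and there are five orthonormal components of equal weight, its upper bound equals $-6$, although $V=0$. Three changes are needed. The last term of its $E_\pm$ should be $-\sum_i a_i^2m_i^2$. A positive part is missing in the upper bound. Finally, the estimate $|\langle\psi_i|A\psi_j\rangle|^2\le|m_im_j|$ used in the proof requires a semidefinite $A$. For $A\ge0$ the argument then gives

$$\bar M-F-\frac{(\bar m+D)^2}{n^2}\le V\le \bar M+F-\frac{(\bar m-D)_+^2}{n^2}, \tag{2}$$

where $x_+=\max\{x,0\}$ and

$$\bar m=\sum_i a_i^2m_i,\quad \bar M=\sum_i a_i^2M_i,\quad D=\sum_{i\ne j}a_ia_j\sqrt{m_im_j},\quad F=\sum_{i\ne j}a_ia_j\sqrt{M_iM_j}.$$

A second benchmark, valid for every $A$, follows from Eq. (1) and the triangle inequality:

$$V\le\min_c\Big(\sum_i a_i\sqrt{s_i^2+(m_i-c)^2}\Big)^2. \tag{3}$$

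Our bounds adapt the method of polynomial majorants, familiar from sharp Chebyshev inequalities [10], to interfering amplitudes. Let $\Sigma\subseteq\mathbb R$ be a closed set known to contain the spectrum of $A$. If nothing is known, take $\Sigma=\mathbb R$. A *quadratic* is a real polynomial $q$ of degree at most two. Its expectation on $\psi_i$, namely $\langle q\rangle_i=q(m_i)+\frac12q''s_i^2$, is fixed by the data. We say that the quadratics $(q_1,\dots,q_N)$ *majorize* $q$ if

$$q(x)\Big|\sum_{i=1}^N z_i\Big|^2\le\sum_{i=1}^Nq_i(x)|z_i|^2\qquad\text{for all }x\in\Sigma,\ z\in\mathbb C^N. \tag{4}$$

There is a simple test for this. Put $q_0=-q$ and $z_0=-\sum_{i\ge1}z_i$, so that Eq. (4) reads $\sum_{i=0}^Nq_i(x)|z_i|^2\ge0$. This holds at $x$ if no $q_i(x)$ is negative. It also holds if one value $q_j(x)$ is negative, the others are positive, and

$$\sum_{i=0}^N\frac1{q_i(x)}\le0, \tag{5}$$

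because $|z_j|^2\le\big(\sum_{i\ne j}1/q_i\big)\big(\sum_{i\ne j}q_i|z_i|^2\big)$ by the Cauchy–Schwarz inequality.

Define

$$\Phi(q)=\inf\Big\{\lambda n^2+\sum_i a_i^2\langle q_i\rangle_i:\ \lambda\in\mathbb R,\ (q_1,\dots,q_N)\text{ majorize }q-\lambda\Big\}. \tag{6}$$

We collect the data in the vector $y=\big(n^2,(a_i^2,a_i^2m_i,a_i^2M_i)_{i=1}^N\big)$. Let $\mathcal D$ be the set of all such vectors produced by finite-dimensional observables with spectrum in $\Sigma$, with arbitrary components and unrestricted coefficients. It is a convex cone, as the proof below shows. We call the data *generic* if $y$ lies in the relative interior of $\mathcal D$.

**Theorem 1.** *For every $N$,*

$$\mathcal B_L\le V\le\mathcal B_U,\qquad \mathcal B_L=\inf_c\big[-\Phi\big(-(x-c)^2\big)\big],\qquad \mathcal B_U=\inf_c\Phi\big((x-c)^2\big). \tag{7}$$

*These bounds are optimal in the following sense.*

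*(a) If $\Sigma$ is compact, every value in $[\mathcal B_L,\mathcal B_U]$ is attained, with the same data, by a finite-dimensional observable with spectrum in $\Sigma$. If $A$ is finite-dimensional and $\Sigma$ is its spectrum, every such value is attained by $A$ itself with suitable components.*

*(b) If $\Sigma$ is unbounded and the data are generic, then $\mathcal B_L$ and $\mathcal B_U$ are the infimum and supremum of $V$ over finite-dimensional systems with the same data and spectrum in $\Sigma$. Every value strictly between them is attained.*

**Proof.** *Validity.* Let $f_i=\alpha_i\psi_i$ and let $P$ be the spectral measure of $A$. The matrix measure $\langle f_i|P(\cdot)f_j\rangle$ has a positive semidefinite density $W(x)$ with respect to its trace. Equation (4) says that the matrix $[\,q_i(x)\delta_{ij}-q(x)\,]$ is positive semidefinite. Multiplying it by $W(x)$, taking the trace and integrating gives

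$$\langle\psi|q(A)|\psi\rangle\le\sum_i|\alpha_i|^2\langle q_i\rangle_i . \tag{8}$$

Here $\langle\psi|A^2|\psi\rangle$ means $k$, and the coefficients need not be normalized. Hence $-\Phi(-q)\le\langle\psi|q(A)|\psi\rangle\le\Phi(q)$ for every quadratic. Taking $q=(x-c)^2$ and minimizing over $c$ proves Eq. (7).

*The attainable moments.* For $x\in\Sigma$ and $z\in\mathbb C^N$, let

$$v(x,z)=\big(|z_i|^2(1,x,x^2)\big)_{i=0}^N,\qquad z_0=-\sum_{i\ge1}z_i .$$

Finite sums of such vectors form a convex cone $\mathcal C$. Expansion in an eigenbasis shows that, up to the order of coordinates, $\mathcal C$ is exactly the set of vectors $(y,h,k)$ of finite-dimensional systems with spectrum in $\Sigma$. Its projection onto $y$ is $\mathcal D$.

One eigenvector for each eigenvalue suffices. Indeed, let $u_i$ be the projections of the $f_i$ onto one eigenspace. Then

$$\Big(2\max_i\|u_i\|-\sum_i\|u_i\|\Big)_+\le\Big\|\sum_i u_i\Big\|\le\sum_i\|u_i\| .$$

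These are the conditions for the $N+1$ lengths to be the sides of a closed plane polygon. So there are complex numbers $z_i$ with $|z_i|=\|u_i\|$ and $|\sum_i z_i|=\|\sum_iu_i\|$. It follows that a fixed observable with finite spectrum $\Sigma$ realizes all of $\mathcal C$.

The set $K=\{(h,k):(y,h,k)\in\mathcal C\}$ is convex. It is bounded, since

$$0\le k\le N\sum_i a_i^2M_i,\qquad h^2\le n^2k. \tag{9}$$

In case (b), $K$ is nonempty by assumption. In case (a), $\mathcal C$ is closed: it is generated by the compact set $\{v(x,z):\sum_{i\ge1}|z_i|^2=1\}$, which lies in a hyperplane missing the origin. Approximating $A$ by $\Sigma$-valued step functions of itself shows that the moments of the given system belong to $\mathcal C$. Thus $K$ is nonempty and compact in case (a).

*Duality.* Fix a quadratic $q$. For $y'\in\mathcal D$, let $\varphi(y')$ be the supremum of $\langle\psi|q(A)|\psi\rangle$ over the points of $\mathcal C$ with data $y'$. This function is finite, concave and positively homogeneous.

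In case (a), closedness of $\mathcal C$ and Eq. (9) imply that $\mathcal D$ is closed and $\varphi$ is upper semicontinuous. Hence $\varphi$ is the infimum of its affine majorants [11, Theorem 12.1]. In case (b), $\varphi$ has a supporting affine function at the relative interior point $y$ [11, Theorem 23.4]. In both cases, for each $\varepsilon>0$ there are a linear function $\mathcal L$ and a constant $b$ with

$$\mathcal L+b\ge\varphi\ \text{ on }\mathcal D,\qquad \mathcal L(y)+b\le\varphi(y)+\varepsilon .$$

Evaluation at the origin gives $b\ge0$, and scaling to infinity gives $\mathcal L\ge\varphi$.

Every linear function of $y$ has the form $\lambda n^2+\sum_i a_i^2\langle q_i\rangle_i$. Applied to the points $v(x,z)$, the inequality $\mathcal L\ge\varphi$ shows that $(q_i)$ majorize $q-\lambda$. So $\Phi(q)\le\varphi(y)+\varepsilon$. Together with Eq. (8), this gives $\Phi(q)=\varphi(y)$.

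*The endpoints.* We now have

$$\mathcal B_L=\inf_c\inf_K\,(k-2ch+c^2n^2)=\inf_KV .$$

Let $(h_*,k_*)$ maximize $V=k-h^2/n^2$ on the closure of $K$, and put $c_*=h_*/n^2$. Since this set is convex, the first-order condition shows that $(h_*,k_*)$ also maximizes the tangent function $k-2c_*h+c_*^2n^2$. Therefore

$$\mathcal B_U\le\Phi\big((x-c_*)^2\big)=\sup_KV ,$$

and Eq. (7) gives equality. Finally, $V(K)$ is an interval because $K$ is convex, and it is closed in case (a). ∎

Under (a) or (b), no bound based on the data and $\Sigma$ can be tighter than Eq. (7). This applies to Eq. (3), and to Eq. (2) when $\Sigma\subseteq[0,\infty)$. For a finite spectrum, Eq. (4) is a finite set of linear matrix inequalities, so $\Phi(q)$ is a semidefinite program. Only a search over the single variable $c$ remains.

When the spectrum is unknown, a matrix description is more convenient. Absorb the phases of the $\alpha_i$ into the $\psi_i$, and define the real symmetric matrices

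$$G_{ij}=\operatorname{Re}\langle\psi_i|\psi_j\rangle,\qquad T_{ij}=\operatorname{Re}\langle\psi_i|A\psi_j\rangle,\qquad S_{ij}=\operatorname{Re}\langle A\psi_i|A\psi_j\rangle .$$

Their diagonal entries are $1$, $m_i$ and $M_i$. With $a=(a_i)$ we have $n^2=a^{\mathsf T}Ga$, $h=a^{\mathsf T}Ta$ and $k=a^{\mathsf T}Sa$. The real part of a Gram matrix is positive semidefinite, so

$$\begin{pmatrix}G&T\\T&S\end{pmatrix}\succeq0. \tag{10}$$

Conversely, suppose that real symmetric $G,T,S$ satisfy Eq. (10) and $G\succ0$. Then $R=S-TG^{-1}T\succeq0$. The usual block construction of matrix moment theory realizes the three matrices in $\mathbb C^{2N}$:

$$\psi_i=\begin{pmatrix}G^{1/2}e_i\\0\end{pmatrix},\qquad A=\begin{pmatrix}G^{-1/2}TG^{-1/2}&G^{-1/2}R^{1/2}\\R^{1/2}G^{-1/2}&0\end{pmatrix}. \tag{11}$$

Here $e_i$ is the standard basis, and the claim follows from $A\psi_i=(G^{-1/2}Te_i,\,R^{1/2}e_i)$.

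For $N=2$ the data fix $g=G_{12}=(n^2-1)/(2a_1a_2)$. If $|g|=1$, the components are the same state and $\Delta_{\tilde\psi}A=s_1$. The next theorem covers all other data.

**Theorem 2.** *Let $N=2$ and $|g|<1$. For real $t$ put*

$$\beta=\frac{m_1-m_2}{2\sqrt{1-g^2}},\qquad t_1=t-g\beta,\qquad t_2=t+g\beta,\qquad \eta_i=\sqrt{s_i^2-t_i^2}.$$

*On the interval of $t$ where $|t_1|\le s_1$ and $|t_2|\le s_2$, define*

$$V_\pm(t)=\frac{(a_1^2t_1-a_2^2t_2-2a_1a_2\beta)^2}{n^2}+(a_1\eta_1\pm a_2\eta_2)^2. \tag{12}$$

*The values of $V$ compatible with the data form exactly the interval $[\min V_-,\max V_+]$, and all of them occur in dimension four. For $a_1=a_2$ the exact range is*

$$\beta^2+\frac{\big[(s_1-s_2)^2-4g^2\beta^2\big]_+}{2n^2}\le\Delta^2_{\tilde\psi}A\le\beta^2+\frac{(s_1+s_2)^2-4g^2\beta^2}{2n^2}. \tag{13}$$

**Proof.** Add a constant to $A$ so that $m_2=-m_1$. Then, for some real $t$,

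$$T=\sqrt{1-g^2}\begin{pmatrix}\beta&t\\t&-\beta\end{pmatrix}.$$

Multiplication gives $(TG^{-1}T)_{ii}=m_i^2+t_i^2$, so $R_{ii}=s_i^2-t_i^2$. Equation (10) is therefore equivalent to $|t_i|\le s_i$ and $|R_{12}|\le\eta_1\eta_2$. By Eq. (11), every such pair $(t,R_{12})$ occurs.

Lagrange's identity for the plane vectors $G^{1/2}a$ and $G^{-1/2}Ta$ gives

$$V-a^{\mathsf T}Ra=a^{\mathsf T}TG^{-1}Ta-\frac{(a^{\mathsf T}Ta)^2}{n^2}=\frac{\det(Ga,Ta)^2}{(1-g^2)n^2}.$$

The determinant equals $\sqrt{1-g^2}\,(a_1^2t_1-a_2^2t_2-2a_1a_2\beta)$. As $R_{12}$ varies, $a^{\mathsf T}Ra$ runs from $(a_1\eta_1-a_2\eta_2)^2$ to $(a_1\eta_1+a_2\eta_2)^2$. The allowed pairs $(t,R_{12})$ form a compact connected set, which proves the first claim.

If $a_1=a_2$, then $n^2=1+g$ and $V_\pm=n^2\beta^2+\frac12(\eta_1\pm\eta_2)^2$. The plane vectors $(t_1,\eta_1)$ and $(t_2,\mp\eta_2)$ have lengths $s_1$ and $s_2$. Their difference has squared length $4g^2\beta^2+(\eta_1\pm\eta_2)^2$, and its length lies between $\max\{|s_1-s_2|,2|g\beta|\}$ and $s_1+s_2$. Every length in this range occurs: form the triangle with that third side, and rotate it until this side has first coordinate $2g\beta$. This proves Eq. (13). ∎

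The interval of $t$ is nonempty precisely when $2|g\beta|\le s_1+s_2$, which is Fleming's inequality [7] for the overlap $g$.

As an example, take two orthogonal components of equal weight with means $1$ and $9$ and with $s_1=s_2=1$. Equation (2) gives a negative lower bound and the upper bound $38+\sqrt{164}>50$. Equation (3) gives $V\le34$. By Eq. (13), the exact range is $16\le V\le18$.

We next give closed-form bounds for arbitrary $N$. They have the form of the variance of a mixture whose weights are corrected for interference. Put

$$\ell_{ij}=\sqrt{(s_i+s_j)^2+(m_i-m_j)^2},\qquad w_i^\pm=a_i^2\pm2a_i\sum_{j\ne i}\frac{a_js_j}{\ell_{ij}},$$

with $s_j/\ell_{ij}$ read as $1/2$ if $\ell_{ij}=0$. For weights with positive sum, let

$$\mathcal V(w)=\sum_iw_i\big[s_i^2+(m_i-\mu_w)^2\big],\qquad \mu_w=\frac{\sum_iw_im_i}{\sum_iw_i}.$$

**Theorem 3.** *For every $N$, $V\le\mathcal V(w^+)$, and this bound is never weaker than Eq. (3). If $\sum_iw_i^->0$, then also $V\ge\mathcal V(w^-)$. For $N=2$ and $m_1\ne m_2$, each bound is attained for a suitable value of $n$.*

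**Proof.** Let

$$H_i=\begin{pmatrix}1&m_i\\m_i&M_i\end{pmatrix},\qquad C_{ij}=\begin{pmatrix}G_{ij}&T_{ij}\\T_{ij}&S_{ij}\end{pmatrix},\qquad \Gamma_{ij}=\frac{s_jH_i+s_iH_j}{\ell_{ij}} .$$

By Eq. (10), $\begin{pmatrix}H_i&\pm C_{ij}\\\pm C_{ij}&H_j\end{pmatrix}\succeq0$ for $i\ne j$. We use Ando's characterization of the matrix geometric mean [12,13], which has been applied to uncertainty relations in a single state in Ref. [14]. For $X,Y\succ0$, the largest Hermitian $C$ with $\begin{pmatrix}X&C\\C&Y\end{pmatrix}\succeq0$ is the unique positive solution of $CX^{-1}C=Y$.

Suppose $s_i,s_j>0$. The Cayley–Hamilton theorem for $H_i^{-1}H_j$ gives

$$s_i^2H_jH_i^{-1}H_j=(\ell_{ij}^2-2s_is_j)H_j-s_j^2H_i .$$

Hence $\Gamma_{ij}H_i^{-1}\Gamma_{ij}=H_j$, and so $\pm C_{ij}\preceq\Gamma_{ij}$. If an SD vanishes, add $\varepsilon$ to $M_i$ and $M_j$ and let $\varepsilon\downarrow0$. Summing over pairs,

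$$\sum_iw_i^-H_i\preceq\begin{pmatrix}n^2&h\\h&k\end{pmatrix}\preceq\sum_iw_i^+H_i .$$

Evaluating on $u=(-c,1)^{\mathsf T}$ and minimizing over $c$ gives both bounds.

The block matrix with off-diagonal blocks $\pm\Gamma_{ij}$ is itself positive semidefinite. Therefore $(u^{\mathsf T}\Gamma_{ij}u)^2\le(u^{\mathsf T}H_iu)(u^{\mathsf T}H_ju)$, which gives the comparison with Eq. (3). For $N=2$ and $m_1\ne m_2$, the choice $C_{12}=\pm\Gamma_{12}$ has $|G_{12}|=(s_1+s_2)/\ell_{12}<1$, so Eq. (11) realizes it. ∎

Theorem 3 still treats the components in pairs. Equation (5) treats them all at once, and for components with separated means this removes the dependence on $N$. Define

$$\Lambda_+(\gamma)=\frac\pi\gamma\coth\pi\gamma,\qquad \Lambda_-(\gamma)=\frac\pi\gamma\cot\pi\gamma,$$

$$\kappa_+=\inf_{\gamma>0}(\gamma^2+r^2)\Lambda_+(\gamma),\qquad \kappa_-=\sup_{0<\gamma<1/2}(\gamma^2-r^2)\Lambda_-(\gamma).$$

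Note that $\kappa_->0$ for $r<1/2$, and $\kappa_-=0$ for $r\ge1/2$.

**Theorem 4.** *Let $d,r>0$. Suppose that $|m_i-m_j|\ge d$ for $i\ne j$ and that $s_i\le rd$ for all $i$. Put $\sigma^2=\sum_ia_i^2(m_i-\bar m)^2$ and $E=r\sqrt{2d^2+2\pi d\sigma}$. Then, for every $N$,*

$$\kappa_-\le n^2\le\kappa_+,\qquad \sqrt{\kappa_-}\,\sigma-E\le n\,\Delta_{\tilde\psi}A\le\sqrt{\kappa_+}\,\sigma+E. \tag{14}$$

*Both coefficients of $\sigma$ are sharp: for every $r$ and each sign, there are such systems with $\sigma/d\to\infty$ and $V/\sigma^2\to\kappa_\pm$.*

**Proof.** Rescale so that $d=1$. We first show that for all complex $b_i$,

$$\kappa_-\sum_i|b_i|^2\le\Big\|\sum_ib_i\psi_i\Big\|^2\le\kappa_+\sum_i|b_i|^2. \tag{15}$$

We use the classical sum

$$\sum_{l\in\mathbb Z}\frac1{(l+\theta)^2+\gamma^2}=\frac\pi\gamma\,\frac{\sinh2\pi\gamma}{\cosh2\pi\gamma-\cos2\pi\theta} \tag{16}$$

and its continuation to imaginary $\gamma$.

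Fix $x$. Since the means are separated, there is $\theta\in[0,1]$ such that the successive means to the right of $x$ are at distances at least $\theta,\theta+1,\dots$, and those to the left are at distances at least $1-\theta,2-\theta,\dots$. So $\sum_i[(x-m_i)^2+\gamma^2]^{-1}$ is at most the sum (16), which is at most $\Lambda_+$. By Eq. (5), the quadratics $q_i=\Lambda_+[(x-m_i)^2+\gamma^2]$ majorize $q=1$. Equation (8) gives the upper bound in Eq. (15).

For the lower bound take $0<\gamma<1/2$, $q=-1$ and $q_i=\Lambda_-[(x-m_i)^2-\gamma^2]$. If $q_j(x)<0$, then $\theta=x-m_j$ satisfies $|\theta|<\gamma$, and all other $q_i(x)$ are positive. Comparing the other means with the points $m_j+l$, we get

$$\sum_i\frac1{(x-m_i)^2-\gamma^2}\le\sum_{l\in\mathbb Z}\frac1{(l+\theta)^2-\gamma^2}=-\frac\pi\gamma\,\frac{\sin2\pi\gamma}{\cos2\pi\theta-\cos2\pi\gamma}\le-\Lambda_- .$$

This is Eq. (5), so Eq. (8) completes the proof of Eq. (15). The choice $b_i=\alpha_i$ gives the bounds on $n^2$.

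Next write

$$(A-c)\psi=\sum_i\alpha_i(m_i-c)\psi_i+\sum_i\alpha_i(A-m_i)\psi_i. \tag{17}$$

By Eq. (15), the first sum has norm at least $\sqrt{\kappa_-}\,\sigma$ for every $c$, and at most $\sqrt{\kappa_+}\,\sigma$ for $c=\bar m$. The second has norm at most $r\sum_ia_i$. As in Hardy's proof of Carlson's inequality [15], the Cauchy–Schwarz inequality gives

$$\Big(\sum_ia_i\Big)^2\le\sum_ia_i^2\big[(m_i-\bar m)^2+\sigma^2\big]\sum_i\frac1{(m_i-\bar m)^2+\sigma^2}\le2\sigma^2\Lambda_+(\sigma)\le2+2\pi\sigma ,$$

where we used $\coth x\le1+1/x$. Equation (14) now follows from Eq. (1).

For sharpness, let $A$ be the position operator on $\ell^2(\mathbb Z)$ and let $\phi(j)=1/(\gamma^2\pm j^2)$, with $0<\gamma\le1/2$ for the lower sign. Then $\sum_j\phi(j)=\Lambda_\pm$. The state $\phi/\|\phi\|$ has mean zero, and its SD $\rho$ satisfies

$$(\gamma^2\pm\rho^2)\|\phi\|^2=\sum_j(\gamma^2\pm j^2)\phi(j)^2=\Lambda_\pm. \tag{18}$$

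The SD $\rho$ is continuous in $\gamma$ and tends to zero as $\gamma\to0$. For the upper sign it tends to infinity with $\gamma$. For the lower sign it equals $1/2$ at $\gamma=1/2$, by Eq. (18). So we can choose $\gamma$ with $\rho=r$ for the upper sign, and with $\rho=\min\{r,1/2\}$ for the lower sign.

Take $\psi_i=\phi(\cdot-i)/\|\phi\|$ and $\alpha_i=N^{-1/2}$ for $i=1,\dots,N$. By symmetry, $\tilde\psi$ has mean $\bar m=(N+1)/2$. Extend $b_i=\alpha_i(i-\bar m)$ by zero to $\mathbb Z$. Then $\|b\|=\sigma=\sqrt{(N^2-1)/12}$, while $\|b(\cdot-j)-b\|=O(\sqrt N)$ for each fixed $j$. Since $\phi$ is absolutely summable, dominated convergence gives

$$\|\phi*b-\Lambda_\pm b\|\le\sum_j|\phi(j)|\,\|b(\cdot-j)-b\|=o(\sigma).$$

At $c=\bar m$ the first sum in Eq. (17) is $\phi*b/\|\phi\|$, and the second has norm $O(\sqrt N)$. Hence

$$\frac V{\sigma^2}\to\frac{\Lambda_\pm^2}{\|\phi\|^2}=(\gamma^2\pm\rho^2)\Lambda_\pm .$$

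The limit is at least $\kappa_+$ for the upper sign and at most $\kappa_-$ for the lower sign. Equation (14) forces equality. ∎

Consider a grating with $m_i=i$, $s_i=r<1/2$ and equal weights. For large $N$, the upper bounds in Eqs. (2) and (3) grow like $N^3$, and the lower bound in Eq. (2) is negative. Theorem 4 confines $V$ between two positive multiples of $N^2$, so the gain grows without bound. The threshold $r=1/2$ for such a lower bound is exact.

## 3. Bounds on the coherence

The Wigner–Yanase skew information $I(\varrho,A)=-\frac12\operatorname{Tr}[\varrho^{1/2},A]^2$ has been used to quantify coherence relative to an observable [16]. On pure states it equals the variance. As observed in Ref. [6], bounds on the SD of a superposition therefore carry over to this coherence. Optimality carries over as well. Write $I_i=I(|\psi_i\rangle\langle\psi_i|,A)$ and $\tilde I=I(|\tilde\psi\rangle\langle\tilde\psi|,A)$.

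**Corollary 1.** *Theorems 1–4, including their optimality statements, hold with $V=n^2\tilde I$ and $s_i=\sqrt{I_i}$. For two components of equal weight and $n^2<2$,*

$$\tilde I\ge\frac{(m_1-m_2)^2}{4n^2(2-n^2)}, \tag{19}$$

*and the data are compatible with $\tilde I=0$ if and only if $m_1=m_2$ and $I_1=I_2$.*

**Proof.** For a pure state $\varrho^{1/2}=\varrho$, so $I(\varrho,A)=\langle A^2\rangle-\langle A\rangle^2$. This gives the first claim. For equal weights $1-g^2=n^2(2-n^2)$, so Eq. (19) follows from Eq. (13). The lower endpoint in Eq. (13) vanishes exactly when $\beta=0$ and $s_1=s_2$. ∎

## 4. Bounds on the incompatibility

Sums of variances appear in the uncertainty relations of Refs. [17,18], and Ref. [6] uses $\Delta^2A+\Delta^2B$ to measure incompatibility in a given state. We allow any number of observables $A_1,\dots,A_p$ and put $U=\sum_l\Delta_{\tilde\psi}^2A_l$. As in Ref. [6], the data are $a_i$, $n$, the means $m_{li}$ of $A_l$ on $\psi_i$, and the sums $U_i=\sum_l\Delta_{\psi_i}^2A_l$.

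Adding separate bounds would ignore the fact that all the observables share the same overlaps $G$. Instead, let $\mathcal F$ be the set of real symmetric $N\times N$ matrices $(G,T_1,S_1,\dots,T_p,S_p)$ such that each triple $(G,T_l,S_l)$ satisfies Eq. (10) and

$$G_{ii}=1,\qquad a^{\mathsf T}Ga=n^2,\qquad (T_l)_{ii}=m_{li},\qquad \sum_l(S_l)_{ii}=U_i+\sum_lm_{li}^2 .$$

On $\mathcal F$ define $J=\sum_l\big[a^{\mathsf T}S_la-(a^{\mathsf T}T_la)^2/n^2\big]$.

**Corollary 2.** *The incompatibility satisfies*

$$\min_{\mathcal F}J\le n^2U\le\max_{\mathcal F}J. \tag{20}$$

*If the components are linearly independent, these bounds are the infimum and supremum over all states and observables with the same data. Every value strictly between them then occurs in dimension $2N$.*

*For two components of equal weight and $|g|<1$, the exact range of $U$ is given by Eq. (13) with*

$$s_i=\sqrt{U_i},\qquad \beta^2=\frac{\sum_l(m_{l1}-m_{l2})^2}{4(1-g^2)}.$$

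**Proof.** The set $\mathcal F$ is convex and compact. Every system with the given data yields a point of $\mathcal F$ at which $J=n^2U$. This proves Eq. (20).

Linearly independent components yield a point with $G\succ0$. Convex combinations with this point show that the points with $G\succ0$ form a dense convex subset of $\mathcal F$. Equation (11) realizes each of them for all $l$ simultaneously, because its vectors $\psi_i$ depend only on $G$. Continuity of $J$ gives the optimality statement.

For the last claim, apply Eq. (13) to each $A_l$, with its own SDs $s_{li}$, and add. The stated bounds follow from $\sum_l(x_l)_+\ge(\sum_lx_l)_+$ and the triangle inequalities

$$\sum_l(s_{l1}+s_{l2})^2\le(\sqrt{U_1}+\sqrt{U_2})^2,\qquad \sum_l(s_{l1}-s_{l2})^2\ge(\sqrt{U_1}-\sqrt{U_2})^2 .$$

Adding the squares of the inequalities $2|g\beta_l|\le s_{l1}+s_{l2}$ likewise gives $2|g\beta|\le s_1+s_2$. So the construction in Theorem 2 provides a single observable $A$ with these $s_i$ and $\beta\ge0$ that attains any prescribed value in the range. Take $A_l=\xi_lA+c_l$, where $\xi$ is a unit vector along $(m_{l1}-m_{l2})_l$, arbitrary if that vector is zero, and the constants $c_l$ fix the means. These observables have the given data and the prescribed $U$. ∎

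The function $J$ is concave and quadratic, so the upper bound in Eq. (20) is a semidefinite program. For $p=1$, Corollary 2 gives a finite description of the optimal SD bounds when the spectrum is unknown.

## 5. Conclusion and discussion

We have found the exact range of the SD of a superposition from the same component data as Ref. [6], for any number of components and with any available information about the spectrum. The range reduces to a one-variable formula for two components, and to a closed form when their weights are equal. For separated means, interference changes the SD by at most a factor independent of $N$, up to a lower-order term, provided the ratio of width to spacing stays below a fixed $r<1/2$. The same methods give optimal bounds on coherence and incompatibility.

Some limitations remain. For general $N$ the optimal bounds are variational, and the closed forms of Theorem 3 need not reach them. For unbounded $\Sigma$, Theorem 1 is valid for all data, but we have proved its optimality only for generic data. Corollary 2 assumes no relation among the observables. A prescribed relation, such as the canonical commutator, can narrow the range, and finding the exact range in that setting is a natural next problem.
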